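\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\X{\mathcal{X}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\M{\mathbb{M}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\ox{\otimes}
\def\wt{\widetilde}
\def\ve{\varepsilon}
\def\Gf{G^{\mathrm{fr}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Semistable reduction of Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider smooth curves degenerating to a curve $X$ of compact type whose
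components, marked at the nodes, satisfy the Gieseker--Petri condition. We
show that their Brill--Noether varieties $G^r_d$ have semistable reduction,
with no base change, and that a semistable model is obtained by explicit
blowups of the space of limit linear series. In characteristic zero this
applies to general chains of curves for all $r$ and $d$, and to all general
curves of compact type for $r=1$. Over bases of higher dimension we obtain a
toroidal model. The proof determines every complete local ring of the relative
space of level-$\delta$ limit linear series. It follows that the limits of
linear series along any given smoothing of $X$ with singularity degrees
$\delta$ are precisely the exact level-$\delta$ limit linear series.
\end{abstract}

\section{Introduction.}

By the Gieseker--Petri Theorem, the linear series of rank $r$ and degree $d$
on a general curve $C$ of genus $g$ form a smooth projective variety
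$G^r_d(C)$ of dimension $\rho:=g-(r+1)(g-d+r)$. Much of what is known about
this variety comes from letting $C$ degenerate to a curve $X$ of compact type
and using the limit linear series of Eisenbud and Harris \cite{EH}; see
\cite{Vogt} for a recent survey. It is natural to ask how the variety itself
degenerates. To study its monodromy or its limit Hodge structure one wants a
semistable model: a regular total space whose special fiber is a reduced
divisor with simple normal crossings.

Osserman \cite{Oss1}, \cite{Oss2} placed linear series and their limits in a
single projective family. Helm and Osserman \cite{HO} and Murray and Osserman
\cite{MO} showed that families of limit linear series of the expected
dimension are flat and Cohen--Macaulay. Flatness suffices for computing
arithmetic genera, as was done by Chan, L\'opez Mart\'\i n, Pflueger and
Teixidor i Bigas \cite{CLPT} for $\rho=1$, where the limit over a chain of
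elliptic curves is a nodal curve, and by Chan and Pflueger \cite{CP} for all
$\rho$. But flatness says little about singularities.

For curves with two components, Esteves, Nigro and Rizzo \cite{ENR} refined
Osserman's construction so as to take into account the singularity degree
$\delta$ of the smoothing at the node. They showed that limits of linear series
are \emph{exact level-$\delta$ limit linear series}. They also announced a
projective space assembling the exact series of all levels, which is the
subject of \cite{ENR2}. Their work suggests that exactness should be the same
as smoothness, and that a good model of $G^r_d(C)$ should arise by modifying
the nonexact locus. We prove both statements here.

We allow $X$ to have any number of components, and the base $B$ of the
smoothing to have any dimension. Let $G\to B$ be the space of level-$\delta$
limit linear series. Consecutive spaces of sections in such a series are joined
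by two maps whose compositions are multiplication by a smoothing parameter $t$.
After bases are chosen, these maps send $G$ to a product of the matrix schemes
$$
\{(A,A')\,|\,AA'=A'A=tI\}.
$$
Our first main result, Theorem~\ref{main}, is that this map is flat if the
components of $X$, marked at the nodes, satisfy the Brill--Noether condition,
and smooth if they satisfy the Gieseker--Petri condition. In the latter case
Theorem~\ref{local} gives equations for every complete local ring of $G$. They
depend only on the amount by which exactness fails. A consequence is
Corollary~\ref{regen}, a converse to the exactness statement of \cite{ENR}:
every exact series is a limit along the \emph{given} smoothing.

Our second main result is contained in Theorems~\ref{toroidal} and~\ref{ss}.
Blowing up the ideals of minors of the linking maps turns $G$ into a toroidal
family over $B$. If $B$ has dimension one, finitely many further monomial
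blowups make the family semistable. In particular the monodromy on the
cohomology of $G^r_d(C)$ is unipotent. When $X$ has one node, its Jordan blocks
have size at most $r+2$, however large $\rho$ may be.

The matrix schemes above were studied by Strickland \cite{St}, and their
relation to linked Grassmannians is due to Helm and Osserman \cite{HO}. The
resolution we use is a form of the classical complete collineations, considered
in this setting by Faltings \cite{Fa}. The splitting in Lemma~\ref{chains} is
a version of the simple bases of \cite{EO} and \cite{Oss2}; He and Zhang
\cite{HZ} express it in terms of projective quiver representations. The new
step is to show that the equations defining limit linear series are transverse
to \emph{all} the strata of the matrix schemes, including those where the
series is neither refined nor exact.

The hypothesis on $X$ deserves a comment. In characteristic zero the
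Brill--Noether condition holds for every general curve of compact type. The
Gieseker--Petri condition holds for general chains, by Chan, Osserman and
Pflueger \cite{COP}, and for all general curves of compact type when $r=1$. We
do not know whether it always holds for a general component meeting three or
more others when $r\geq2$. For such curves our flatness results are
unconditional, but the remaining ones are not. We do not treat curves that are
not of compact type.

\section{Twists}

Let $k$ be an algebraically closed field, and $X$ a connected projective nodal
curve over $k$ of compact type and genus $g$. Denote by $X_v$ its components,
by $g_v$ their genera, by $P_e$ its nodes and by $\nu\geq1$ the number of
nodes. We regard the $v$ and the $e$ as the vertices and edges of the dual
tree. Choose a root $v_0$, and orient the edges away from it. If $e$ goes from
$v$ to $w$, write $X=Y_e\cup Z_e$, where $Y_e\supseteq X_v$ and
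$Z_e\supseteq X_w$ are the connected subcurves meeting only at $P_e$. Fix
integers $d\geq 1$ and $0\leq r\leq d$, and put $n:=r+1$.

Let $(R,\m)$ be a complete regular local $k$-algebra with residue field $k$,
and $B:=\Spec R$. Let $\pi\colon\X\to B$ be a flat projective family with
special fiber $X$, given at $P_e$ by an equation
$$
yz=t_e^{\delta_e},\qquad 0\neq t_e\in\m,\quad \delta_e\geq1.
$$
We choose the notation so that $z$ vanishes on $Z_e$. There are two main
examples. One is the versal deformation of $X$, with all $\delta_e=1$. The other
is a \emph{smoothing with singularity degrees $\delta=(\delta_e)$}, by which we
mean that $R=k[[t]]$ and $t_e=t$ for every $e$.

We adapt the twists of \cite{ENR}, Section~2. For $i=q\delta_e+j\geq0$, with
$0\leq j<\delta_e$, let $\mathcal I_{e,i}$ be the sheaf of ideals of $\X$ equal
to $(1)$ along $Y_e-P_e$, to $(t_e^i)$ along $Z_e-P_e$, and to $z^q(z,t_e^j)$
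at $P_e$. If $j=0$ it is invertible, with restrictions $\O_{Y_e}(-qP_e)$ and
$\O_{Z_e}(qP_e)$. If $j>0$ it is the cokernel at $P_e$ of a $2\times2$ matrix
factorization of $yz-t_e^{\delta_e}$. Hence it is flat over $B$, and it
restricts on $X$ to
$$
\O_{Y_e}(-(q+1)P_e)\oplus\O_{Z_e}(qP_e).
$$
Multiplication by $t_e$ and inclusion give maps
$$
\varphi^i\colon\mathcal I_{e,i}\to\mathcal I_{e,i+1}
\quad\text{and}\quad
\varphi_i\colon\mathcal I_{e,i+1}\to\mathcal I_{e,i},
$$
both of whose compositions are multiplication by $t_e$. On $X$, the first
vanishes on $Y_e$ and is the natural inclusion on $Z_e$. The same is true of
the second, with $Y_e$ and $Z_e$ exchanged.

Subdivide each edge $e$ into $m_e:=d\delta_e$ segments, which we call
\emph{links}. The vertices of the subdivided tree will be called
\emph{positions}. If $e$ goes from $v$ to $w$, the positions on it are
$(e,0)=v,(e,1),\dots,(e,m_e)=w$. For a link $\lambda$ on $e$, put
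$t_\lambda:=t_e$. Let $\O^{(v)}$ be the tensor product of the
$\mathcal I_{e,m_e}$ over the edges on the path from $v_0$ to $v$, and put
$$
\O^{(e,i)}:=\O^{(v)}\ox\mathcal I_{e,i}\quad\text{if $e$ starts at $v$.}
$$
Thus each position $x$ carries a sheaf $\O^{(x)}$, and each link $\lambda$
carries a forward map $\varphi^\lambda$ and a backward map $\varphi_\lambda$.
Let $\varphi_x^v\colon\O^{(x)}\to\O^{(v)}$ be the composition along the path
from $x$ to a vertex $v$. From the definitions,
\begin{equation}\label{iso}
\text{$\varphi_x^v$ is an isomorphism along the complement of the nodes in $X_v$.}
\end{equation}

Let $J\to B$ be the relative Picard scheme of invertible sheaves having degree
$d$ on $X_{v_0}$ and degree $0$ on the other components. It is smooth and
projective of relative dimension $g$, and its special fiber is a product of
Picard varieties of the $X_v$. Let $\L$ be a Poincar\'e sheaf, and write
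$\L^{(x)}:=\L\ox\O^{(x)}$. For $L$ in the special fiber of $J$, the sheaf
$L^{(v)}$ has degree $d$ on $X_v$ and degree $0$ on the other components. So its
sections are determined by their restrictions to $X_v$. Put
$L^v:=L^{(v)}|_{X_v}$.

\section{Limit linear series}

\begin{defn}
A family of \emph{level-$\delta$ limit linear series} over a $B$-scheme $T$
consists of a $B$-map $T\to J$ and, for each position $x$, a locally free
subsheaf $V^{(x)}\subseteq\pi_{T*}\L_T^{(x)}$ of rank $n$. We require that
$V^{(x)}$ inject into the space of sections on every fiber, and that the
$\varphi^\lambda$ and $\varphi_\lambda$ carry these subsheaves into one
another. The induced maps between the $V^{(x)}$ are denoted by $h^\lambda$ and
$h_\lambda$.
\end{defn}

This functor is represented by a projective $B$-scheme $G$. As in \cite{Oss1}
and \cite{ENR}, it is a closed subscheme of a product of Grassmann bundles over
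$J$. Where all the $t_e$ are invertible, so are the linking maps. Hence the
generic fiber of $G$ is $G^r_d(X_\eta)$, where $X_\eta$ is the generic fiber of
$\pi$. If $X$ has two components, the special fiber of $G$ is the space
$G^r_{d,\delta}(X)$ of \cite{ENR}.

Let $\g$ be a closed point of $G$. Its \emph{defect} at the link $\lambda$ is
$$
\ve_\lambda:=n-\rk h^\lambda-\rk h_\lambda\geq0.
$$
We call $\g$ \emph{exact} if all its defects vanish, in agreement with
\cite{ENR}. For each edge $e$,
\begin{equation}\label{sumdef}
\sum_{\lambda\text{ on }e}\ve_\lambda\leq n.
\end{equation}
Indeed, number the links on $e$ from $0$ to $m_e-1$. A section killed by both
$h_i$ and $h^{i+1}$ vanishes on $Y_e$ and on $Z_e$, and so is zero. Thus
$\dim\Ker h_i\leq\rk h^{i+1}$, that is, $\ve_i\leq\rk h^{i+1}-\rk h^i$. For the
last link, $\ve_i\leq n-\rk h^i$. Adding these inequalities gives
\eqref{sumdef}.

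Restricting $V^{(v)}$ to $X_v$, we obtain a point $(L^v,V^v)$ of $G^r_d(X_v)$,
called the \emph{$v$-aspect} of $\g$. Our hypotheses will concern only the
aspects.

Let $C$ be a smooth curve of genus $\gamma$, with distinct marked points
$p_1,\dots,p_s$. If $(L,V)\in G^r_d(C)$, then $V$ injects into
$L|_{(d+1)p_i}$, a space with a complete flag given by order of vanishing.
Prescribing the vanishing sequence $a^i=(a^i_0<\dots<a^i_r)$ of $V$ at $p_i$
amounts to requiring that its image lie in a certain Schubert cell. These
conditions define a locally closed subscheme of $G^r_d(C)$, of expected
dimension
$$
\gamma-n(\gamma-d+r)-\sum_{i,j}(a^i_j-j).
$$

\begin{defn}
The marked curve is \emph{Brill--Noether general} if each of these subschemes
is empty or has the expected dimension. It is \emph{Petri general} if, in
addition, each is smooth. We say that $X$ has either property if every $X_v$,
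marked at the nodes lying on it, does. The integers $r$ and $d$ are understood
to be fixed.
\end{defn}

\begin{prop}\label{general}
Suppose that $k$ has characteristic zero and that the marked components of $X$
are general. Then $X$ is Brill--Noether general. If $X$ is a chain, or if
$r=1$, then $X$ is Petri general.
\end{prop}

\begin{proof}
A general curve with any number of marked points is Brill--Noether general by
\cite{EH}, Thm.~4.5. A general curve with at most two marked points is Petri
general by the main theorem of \cite{COP}. For $r=1$ we adapt the argument of
Arbarello and Cornalba \cite{AC}.

By generic smoothness, it is enough to show that, over a versal family of
marked curves, the scheme of pencils with given vanishing sequences is smooth
of the expected dimension. Let $(L,\langle s_0,s_1\rangle)$ be such a pencil on
$C$. Choose an effective divisor $D$ of large degree avoiding the $p_i$. In the
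Grassmann bundle with fiber $\mathrm{Grass}(2,H^0(L(D)))$ over the relative
Picard scheme, our scheme is defined by vanishing along $D$ and by the
equations of the Schubert cells. We must show that the differentials of these
equations are independent.

A nontrivial relation among them is a nonzero functional on pairs of sections
of $L(D)|_{D+(d+1)\sum p_i}$. Deforming only the $s_j$, we see that it vanishes
on pairs of global sections. By Serre duality it is given by the sum of the
residues, at $D$ and the $p_i$, against rational sections $\sigma_0,\sigma_1$
of $\omega_C\ox L^{-1}$. These are not both zero, and have poles only at the
$p_i$.

Now deform $(C,L)$ by regluing at another point $q$, by means of a first-order
differential operator $\theta$ on $L$ with a pole at $q$. Since
$H^1(L(D))=0$, the $s_j$ extend to the deformation as sections of $L(D)$. By
the Residue Theorem the relation becomes
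$\mathrm{Res}_q\sum_j\sigma_j\theta(s_j)=0$. As $\theta$ is arbitrary,
$$
\sigma_0s_0+\sigma_1s_1=0\quad\text{and}\quad\sigma_0s_0'+\sigma_1s_1'=0.
$$
The Wronskian of $s_0,s_1$ is nonzero, so $\sigma_0=\sigma_1=0$, a
contradiction.
\end{proof}

\section{The matrix maps}

Let $M_n$ be the scheme of triples $(A,A',\tau)$, where $A$ and $A'$ are
$n\times n$ matrices and $AA'=A'A=\tau I$. We use the following known fact
(\cite{St}; see also \cite{HO}): the map $\tau\colon M_n\to\mathbb A^1$ is
flat, with reduced Cohen--Macaulay fibers of pure dimension $n^2$. Since the
locus $\tau\neq0$ is $\GL_n\times\mathbb G_m$, it follows that $M_n$ is
integral. For $t\in R$, let $M_n(t)$ be the $B$-scheme obtained by setting
$\tau=t$. Put
$$
\M:=\prod_\lambda M_n(t_\lambda),
$$
the product being taken over $B$.

A \emph{frame} of a limit linear series is the choice of a basis of
$V^{(e,i)}$ for each edge $e$ and each $i=0,\dots,m_e$. Notice that $V^{(v)}$
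receives a separate basis for each edge at $v$. Framed series are parameterized
by a Zariski locally trivial torsor $\Gf\to G$ under the group
$\Gamma:=\prod_e\GL_n^{m_e+1}$. The matrices of the $h^\lambda$ and $h_\lambda$
define a $\Gamma$-equivariant map
$$
\mu\colon\Gf\longrightarrow\M.
$$

We will first count the equations defining $\Gf$ over $\M$, and then bound the
fibers of $\mu$ in terms of the aspects. Both steps use the same piece of
linear algebra.

Let $S$ be a local ring and $t$ an element of its maximal ideal. A
\emph{linked chain} of rank $N$ is a sequence $E_0,\dots,E_m$ of free
$S$-modules of rank $N$, with maps $f^i\colon E_i\to E_{i+1}$ and
$f_i\colon E_{i+1}\to E_i$ both of whose compositions are multiplication by
$t$. Call it \emph{separated} if, over the residue field, each composed map
$E_j\to E_0\oplus E_m$ is injective. Call it \emph{exact} if, over the residue
field, $\rk f^i+\rk f_i=N$ for every $i$.

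\begin{lem}\label{chains}
Let $V$ and $E$ be separated linked chains of the same length, and of ranks $n$
and $N$. Suppose $E$ is exact. Then the module $\Hom(V,E)$ of maps of linked
chains is free of rank $nN$, and its formation commutes with base change.
\end{lem}

\begin{proof}
For $0\leq j\leq m$, let $F^j$ be the linked chain of rank $1$ in which the
maps pointing away from $j$ are the identity, and those pointing toward $j$ are
multiplication by $t$. A map $F^j\to E$ is the same as an element of $E_j$. We
claim that $E$ is a direct sum of chains of this form.

Work first over the residue field. An element in the images of both $f^{j-1}$
and $f_j$ is killed by $f_{j-1}$ and $f^j$, so it is zero because $E$ is
separated. In each $E_j$, choose a basis of a complement to the sum of the
images of the incoming maps. By exactness, the total number of vectors chosen
is $(m+1)N-mN=N$. They generate the chain. Indeed, each term of the quotient by
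the subchain they generate is spanned by the images of its neighbors, while any
composition of more than $m$ maps is zero. Lifting these vectors to $S$, we get
a map to $E$ from a sum of $N$ chains $F^j$. It is surjective by Nakayama's
Lemma, and hence an isomorphism. This proves the claim.

We may thus assume $E=F^j$. Let $(\ell_i\colon V_i\to S)$ be a map of chains.
For $i\leq j$, the functional $\ell_i$ is the pullback of $\ell_0$, and for
$i\geq j$ it is the pullback of $\ell_m$. Conversely, any $\ell_0$ and $\ell_m$
with the same pullback to $V_j$ define a map of chains, because the
compositions in $V$ are multiplication by $t$. So
$$
\Hom(V,F^j)=\Ker(V_0^*\oplus V_m^*\longrightarrow V_j^*),
$$
also after any base change. The displayed map is surjective because $V$ is
separated. The lemma follows.
\end{proof}

It is essential for what follows that $V$ is not required to be exact.

\begin{prop}\label{equations}
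Near each closed point of its special fiber, $\Gf$ is the zero scheme of $c$
functions on a scheme smooth over $\M$ of relative dimension
$c+\rho+\nu n^2$, for some $c$.
\end{prop}

\begin{proof}
Choose a relative effective divisor $D=\sum D_v$ in the smooth locus of $\pi$,
with $D_v$ meeting $X$ only in $X_v$ and of large degree. The direct images
$E^{(x)}$ of the $\L^{(x)}(D)$ are then locally free on $J$, of rank
$N:=d+\deg D+1-g$, and commute with base change.

Fix an edge $e$. Over the local ring of $\M\times_BJ$ at the image of the given
point we have two linked chains. The first, $V_e$, has rank $n$ and is defined
by the universal matrices. The second, $E_e$, is formed by the $E^{(e,i)}$.
Both are separated, since a section vanishing on $Y_e$ and on $Z_e$ is zero.

Moreover, $E_e$ is exact. To see this, denote by subscripts $Y$ and $Z$ the
restrictions to $Y_e$ and $Z_e$ modulo torsion. On $X$ we have exact sequences
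$$
0\to L^{(e,i+1)}_Y\to L^{(e,i)}\to L^{(e,i)}_Z\to0
\quad\text{and}\quad
0\to L^{(e,i)}_Z\to L^{(e,i+1)}\to L^{(e,i+1)}_Y\to0.
$$
They remain exact on global sections after twisting by $D$. So the forward and
backward maps have ranks $h^0(L^{(e,i)}_Z(D))$ and $h^0(L^{(e,i+1)}_Y(D))$,
whose sum is $N$.

By Lemma~\ref{chains}, the collections of maps $(V_e\to E_e)_e$ are
parameterized, locally on $\M\times_BJ$, by a vector bundle of rank $\nu nN$.
Take the open subset on which all the maps are injective on fibers. At each
vertex $v$, single out one edge, and introduce an invertible $n\times n$ matrix
for each of the other edges at $v$. There are $2\nu-(\nu+1)=\nu-1$ such
matrices. The resulting scheme is smooth over $\M$, of relative dimension
$$
g+\nu nN+(\nu-1)n^2.
$$

We impose two sets of equations. First, the maps to $E^{(v)}$ coming from the
different edges at $v$ must differ by the given matrices. These are $(\nu-1)nN$
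equations. Once they hold, we have linked subbundles
$V^{(x)}\subseteq E^{(x)}$, together with a frame. Second, the sections in
$V^{(v)}$ must vanish along $D_v$, for each $v$. These are $n\deg D$ equations.
By \eqref{iso}, they force every $V^{(x)}$ to vanish along every $D_v$, that
is, to consist of sections of $\L^{(x)}$. So the two sets of equations define
$\Gf$. The relative dimension minus the number of equations is
$$
g+n(d+1-g)+(\nu-1)n^2=\rho+\nu n^2.\qedhere
$$
\end{proof}

\begin{prop}\label{fibers}
Let $\xi$ be a closed point of the special fiber of $\Gf$, and $F$ the fiber of
$\mu$ through $\xi$. If $X$ is Brill--Noether general, then
$\dim_\xi F\leq\rho+\nu n^2$. If $X$ is Petri general, then
$\dim T_\xi F\leq\rho+\nu n^2$.
\end{prop}

\begin{proof}
Let $W$ parameterize the collections of linear series $(L^v,V^v)\in
G^r_d(X_v)$, one for each $v$, together with a basis of $V^v$ for each edge at
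$v$. Taking aspects gives a map $F\to W$, and this map is a monomorphism.
Indeed, the $L^v$ determine $L$. By \eqref{iso}, a family of sections of
$L^{(x)}$ is determined by its images in the $L^v$. For the sections in the
frame, these images are determined by the bases of the $V^v$ and by the
matrices $\mu(\xi)$. We denote the image of $\xi$ in $W$ by $\xi$ as well.

Locally on $W$, trivialize $L$ on a large infinitesimal neighborhood of each
node. Let $e$ go from $v$ to $w$. Then
$$
Q:=L^v|_{(d+1)P_e}\quad\text{and}\quad Q':=L^w|_{(d+1)P_e}
$$
become fixed vector spaces of dimension $d+1$. Let $Q_a\subseteq Q$ and
$Q'_a\subseteq Q'$ be the subspaces of elements vanishing to order at least
$a$. A local section of $L^{(e,i)}$ at $P_e$ has an image in $Q\oplus Q'$. By
the description of the twists, these images form the subspace
$$
N_i\subseteq Q_{\lceil i/\delta_e\rceil}\oplus Q'_{d-\lfloor i/\delta_e\rfloor}
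$$
defined as follows. If $\delta_e\nmid i$, it is the whole sum. If
$i=q\delta_e$, it consists of the pairs whose classes correspond under the
gluing isomorphism $Q_q/Q_{q+1}\cong Q'_{d-q}/Q'_{d-q+1}$.

In both cases $\dim N_i=d+1$, and the projections identify $N_0$ with $Q$ and
$N_{m_e}$ with $Q'$. The forward maps are $(f,f')\mapsto(0,f')$, and the
backward maps are $(f,f')\mapsto(f,0)$. Between $N_i$ and $N_{i+1}$ their ranks
are $\lfloor i/\delta_e\rfloor+1$ and $d-\lfloor i/\delta_e\rfloor$. So the
$N_i$ form an exact separated linked chain $N_e$ over $k$.

Let $V_e$ be the linked chain over $k$ defined by the matrices $\mu(\xi)$ along
$e$. A map $V_e\to N_e$ is determined by its two end components. By
Lemma~\ref{chains}, therefore,
$$
H_e:=\Hom(V_e,N_e)\subseteq\Hom(k^n,Q)\oplus\Hom(k^n,Q')
$$
is a linear subspace of dimension $n(d+1)$. Let $U\subseteq\GL(Q)$ and
$U'\subseteq\GL(Q')$ be the full unipotent groups of the two flags. They act
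trivially on the graded pieces, so $U\times U'$ acts on the chain $N_e$. Hence
it preserves $H_e$.

Taking the jets of the bases at the nodes defines, near $\xi$, a map
$$
j\colon W\longrightarrow\prod_e\big(\Hom(k^n,Q)\oplus\Hom(k^n,Q')\big).
$$
By construction, $F\to W$ factors through $j^{-1}(H)$, where $H:=\prod H_e$.
Let $O$ be the orbit of $j(\xi)$ under the product of the groups $U\times U'$.
Then $O\subseteq H$. Since $U$ and $U'$ are affine spaces of matrices, $O$ is
an affine subspace of $H$. Thus $j^{-1}(O)$ is cut out in $j^{-1}(H)$ by
$\dim H-\dim O$ equations, and
\begin{equation}\label{bound}
\dim_\xi F\leq\dim_\xi j^{-1}(O)+\dim H-\dim O.
\end{equation}
The same inequality holds with the dimensions of the tangent spaces of $F$ and
$j^{-1}(O)$ in place of their dimensions.

Passing from a basis to its span maps $O$ smoothly onto a product $\Omega$ of
$2\nu$ Schubert cells. These are the cells given by the vanishing sequences of
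the aspects of $\xi$. So $j^{-1}(O)$ is smooth, of relative dimension
$\dim O-\dim\Omega$, over the product of the subschemes of the $G^r_d(X_v)$
having these vanishing sequences.

Put $b:=n(d+1-n)$, the dimension of each Grassmannian. The expected dimension
of the latter product is
$$
\sum_v\big(g_v-n(g_v-d+r)\big)-(2\nu b-\dim\Omega)=\rho-\nu b+\dim\Omega.
$$
If $X$ is Brill--Noether general, it follows that
$\dim_\xi j^{-1}(O)=\rho-\nu b+\dim O$. If $X$ is Petri general, this is also
the dimension of the tangent space. Since $\dim H=\nu n(d+1)$, the right-hand
side of \eqref{bound} equals $\rho+\nu n^2$.
\end{proof}

We will use the slicing criterion for flatness (\cite{EGA}, 11.3.8): on a flat
scheme of finite presentation, functions that restrict to a regular sequence on
a fiber at a point cut out a subscheme that is flat at that point.

\begin{thm}\label{main}
If $X$ is Brill--Noether general, then $\mu\colon\Gf\to\M$ is flat, and its
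fibers are local complete intersections of pure dimension $\rho+\nu n^2$. If
$X$ is Petri general, then $\mu$ is smooth.
\end{thm}

\begin{proof}
Consider a closed point of the special fiber. By Proposition~\ref{fibers}, the
$c$ functions of Proposition~\ref{equations} cut out a subscheme of codimension
$c$ in a smooth fiber. So they form a regular sequence there, and $\mu$ is flat
at the point, with a fiber as stated. In the Petri case, the tangent space of
the fiber has the same dimension as the fiber, so $\mu$ is smooth at the point.

The locus where these properties hold is open and $\Gamma$-invariant. Hence it
is the preimage of an open subset of $G$ containing the special fiber. As $G$
is proper over the local scheme $B$, this subset is the whole of $G$.
\end{proof}

\section{Local equations}

Let $(A,A',0)$ be a point of $M_n$, and put $a:=\rk A$, $a':=\rk A'$ and
$\ve:=n-a-a'$. Near this point, $A$ has an invertible $a\times a$ block. Use it
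to bring $A$ to the form $\diag(I,A_1)$ by row and column operations, and apply
the inverse operations to $A'$. The equations of $M_n$ then force
$A'=\diag(\tau I,A_1')$. Repeat the process with an invertible $a'\times a'$
block of $A_1'$. We find that, near the point and over $\mathbb A^1$,
\begin{equation}\label{slice}
M_n\text{ is isomorphic to an open subset of }
M_\ve\times\mathbb A^{n^2-\ve^2},
\end{equation}
with the given point lying over the origin of $M_\ve$. The fiber over the
origin is defined by $\tau$, by the minors of size $a+1$ of $A$, and by those
of size $a'+1$ of $A'$. It has codimension $\ve^2$ in the fiber $\tau=0$.

\begin{cor}\label{flat}
If $X$ is Brill--Noether general, then $G$ is flat over $B$, with
Cohen--Macaulay fibers of pure dimension $\rho$. In the special fiber, the locus
of series with given defects $(\ve_\lambda)$ is empty or has pure codimension
$\sum\ve_\lambda^2$. In particular, $\sum\ve_\lambda^2\leq\rho$ at every closed
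point, and the exact series are dense in the special fiber.
\end{cor}

\begin{proof}
The scheme $\M$ is flat over $B$, with Cohen--Macaulay fibers of dimension
$n^2\sum m_e$. By \eqref{slice}, the corresponding locus in its special fiber
has codimension $\sum\ve_\lambda^2$. Now apply Theorem~\ref{main} and descend
along $\Gf\to G$, which is smooth of relative dimension $n^2\sum m_e+\nu n^2$.
\end{proof}

For two components and $\delta=1$, the density of the exact series is due to
Liu \cite{Liu}. To obtain equations for $G$ itself we must remove the frames.

\begin{lem}\label{unframe}
Let $Z$ and $S$ be of finite type over $B$, and let $z$ be a closed point of
the special fiber of $Z$. Let $f$ be a smooth $B$-map to $S$ from a
neighborhood of $(z,1)$ in $Z\times\Gamma$. Suppose the fiber of $f$ through
$(z,1)$ coincides near that point with $F\times\Gamma$, for a subscheme
$F\subseteq Z$. Then $f|_{Z\times1}$ is smooth at $z$.
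\end{lem}

\begin{proof}
The scheme $F$ is smooth at $z$, since $F\times\Gamma$ is smooth at $(z,1)$.
Local parameters of $\Gamma$ at $1$ form a regular sequence on
$F\times\Gamma$. By the slicing criterion, $f|_{Z\times1}$ is flat at $z$, and
its fiber is $F$.
\end{proof}

\begin{thm}\label{local}
Suppose $X$ is Petri general. Let $\g$ be a closed point of $G$, with defects
$(\ve_\lambda)$. Then
$$
\widehat\O_{G,\g}\cong
\frac{R[[\,(A_\lambda,A'_\lambda)_\lambda,\ x_1,\dots,x_s\,]]}
{(A_\lambda A'_\lambda-t_\lambda I,\ A'_\lambda A_\lambda-t_\lambda I)_\lambda},
\qquad s=\rho-\sum_\lambda\ve_\lambda^2,
$$
where $A_\lambda$ and $A'_\lambda$ are $\ve_\lambda\times\ve_\lambda$ matrices
of indeterminates. In particular, $G$ is smooth over $B$ at $\g$ if and only if
$\g$ is exact.
\end{thm}

\begin{proof}
Trivialize $\Gf$ near $\g$. Composing $\mu$ with the projections in
\eqref{slice}, we get a smooth map from a neighborhood of $(\g,1)$ to
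$\prod M_{\ve_\lambda}(t_\lambda)$. Its fiber over the origin is defined by $\m$
and by ideals of minors of the $h^\lambda$ and $h_\lambda$, and these ideals do
not depend on the frame. By Lemma~\ref{unframe}, a neighborhood of $\g$ in $G$
is smooth over $\prod M_{\ve_\lambda}(t_\lambda)$. This gives the isomorphism,
and $s$ is determined by Corollary~\ref{flat}.

The tangent space of the special fiber at $\g$ thus has dimension
$\rho+\sum\ve_\lambda^2$, which proves the last statement.
\end{proof}

Suppose now that $\pi$ is a smoothing with singularity degrees $\delta$. A
linear series on $X_\eta$, defined over $k((t))$, extends uniquely to a section
of the projective map $G\to B$. The value of the section at the closed point is
the \emph{limit} of the series. For two components it is the limit described in
\cite{ENR}, Section~3, because the subbundles $V^{(x)}$ are determined by their
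generic fibers.

\begin{cor}\label{regen}
Suppose $X$ is Petri general, and let $\pi$ be any smoothing of $X$ with
singularity degrees $\delta$. A level-$\delta$ limit linear series on $X$ is
the limit of a linear series on $X_\eta$ if and only if it is exact.
Furthermore, $G$ is regular at a closed point if and only if
$\sum\ve_\lambda\leq1$ there.
\end{cor}

\begin{proof}
An exact series is a smooth point of $G\to B$, so a section passes through it
by Hensel's Lemma. If some $\ve_\lambda$ is positive, Theorem~\ref{local} shows
that $t$ lies in the square of the maximal ideal of the point, so no section
passes through it. In that case the local ring has dimension $\rho+1$ and
embedding dimension $\rho+\sum\ve_\lambda^2$. The last statement follows.
\end{proof}

\section{Semistable reduction}

For a matrix or a map of vector bundles $A$, let $I_j(A)$ denote the ideal of
its minors of size $j$. Let $\wt M_n$ be the blowup of $M_n$ along
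$I_1(A)\cdots I_{n-1}(A)$. It is isomorphic to $M_n$ where $\tau\neq0$. We
include a proof of the following lemma for completeness; compare \cite{Fa}.

\begin{lem}\label{collin}
The scheme $\wt M_n$ is smooth over $k$, and the divisor of $\tau$ is a sum
$\Delta_0+\dots+\Delta_n$ of smooth, $(\GL_n\times\GL_n)$-invariant divisors
with normal crossings. A point lying over $(A,A',0)$ is contained in at most
$n+1-\rk A-\rk A'$ of them.
\end{lem}

\begin{proof}
Consider the affine space whose coordinates are $u_0,\dots,u_n$ and the entries
of a lower and an upper unipotent matrix, $T_-$ and $T_+$. Map it to $M_n$ by
setting $\tau=u_0\cdots u_n$ and
\begin{align*}
A&=T_-\diag(u_0,\ u_0u_1,\ \dots,\ u_0\cdots u_{n-1})\,T_+,\\
A'&=T_+^{-1}\diag(u_1\cdots u_n,\ \dots,\ u_{n-1}u_n,\ u_n)\,T_-^{-1}.
\end{align*}
Each $I_j(A)$ pulls back to the invertible ideal generated by the leading
principal minor $p_j$. So the map lifts to the open subset
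$\wt M^\circ\subseteq\wt M_n$ on which $p_j$ generates $I_j(A)$ for every $j$.

We construct the inverse. Over the function field, Gaussian elimination gives
$A=T_-\diag(c_1,\dots,c_n)T_+$. The entries of $T_\pm$ are quotients of minors
of size $j$ by $p_j$, for various $j$, so they are regular on $\wt M^\circ$.
Hence the $c_j$ are regular too. As $c_1\cdots c_j$ generates $I_j(A)$, it
divides $c_1\cdots c_{j-1}c_{j+1}$. So $u_0:=c_1$ and $u_j:=c_{j+1}/c_j$, for
$0<j<n$, are regular. Finally, $u_n:=\tau/c_n$ is an entry of $T_+A'T_-$, and
is thus regular as well. Therefore $\wt M^\circ$ is the above affine space.

The translates of $\wt M^\circ$ cover $\wt M_n$. Indeed, at a closed point,
dividing the minors of size $j$ by a generator of $I_j(A)$ gives a nonzero
endomorphism of $\bigwedge^jk^n$. After a general change of bases, the leading
entries of all these endomorphisms are nonzero.

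The ideals $(u_j)$ can be expressed through $\tau$ and the invertible ideals
$I_i(A)$. So they define global invariant divisors $\Delta_j$. For the last
statement, observe that the first $\rk A$ and the last $\rk A'$ of the $u_j$
are nonzero at the point.
\end{proof}

Let $\wt G$ be the blowup of $G$ along the ideal
$$
\prod_\lambda\prod_{j=1}^rI_j(h^\lambda).
$$
It is projective over $B$, and has the same generic fiber as $G$.

\begin{thm}\label{toroidal}
Suppose $X$ is Petri general. At a closed point lying over a series with
defects $(\ve_\lambda)$, the complete local ring of $\wt G$ is isomorphic to
$$
\frac{R[[\,(u_{\lambda,0},\dots,u_{\lambda,c_\lambda})_\lambda,\ x_1,\dots,x_s\,]]}
{(u_{\lambda,0}\cdots u_{\lambda,c_\lambda}-t_\lambda)_\lambda},
$$
where $0\leq c_\lambda\leq\ve_\lambda$ and $s=\rho-\sum c_\lambda$. Thus
$\wt G$ is flat over $B$, and its special fiber is formally a product of
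varieties with normal crossings. If $\pi$ is the versal deformation of $X$,
then $\wt G\to B$ is toroidal.
\end{thm}

\begin{proof}
Let $\wt\M:=\prod_\lambda\wt M_n(t_\lambda)$, the product being taken over $B$.
It is flat over $B$, by Lemma~\ref{collin}. Over the locus $\prod t_e\neq0$, the
minors of the forward matrices define a map from $\M$ to a product of
projective spaces. By flatness, $\wt\M$ is the schematic closure of the graph
of this map. As $\M$ is also flat over $B$, that closure is the blowup of $\M$
along the product of the ideals of minors. Blowing up commutes with flat base
change, so Theorem~\ref{main} gives
$$
\wt G\times_G\Gf=\Gf\times_\M\wt\M,
$$
and this scheme is smooth over $\wt\M$.

Choose a point of it over the given point of $\wt G$. In the factor of $\wt\M$
indexed by $\lambda$, its image lies on $c_\lambda+1$ of the divisors
$\Delta_j$, where $0\leq c_\lambda\leq\ve_\lambda$. Choose local equations
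$u_{\lambda,0},\dots,u_{\lambda,c_\lambda}$ for these divisors, with product
$t_\lambda$. They define a smooth map to the product over $B$ of the schemes
$\{u_{\lambda,0}\cdots u_{\lambda,c_\lambda}=t_\lambda\}$. The divisors are
$\Gamma$-invariant, so Lemma~\ref{unframe} applies. Hence $\wt G$ is itself
smooth over this product near the given point, and the theorem follows.
\end{proof}

For $R=k[[t]]$, we call a flat $B$-scheme \emph{semistable} if it is regular,
its generic fiber is smooth, and its special fiber is a reduced divisor with
normal crossings and smooth components.

\begin{thm}\label{ss}
Let $X$ be a Petri general curve of compact type, and $\pi$ a smoothing of $X$
with arbitrary singularity degrees. Then $G^r_d(X_\eta)$ has a projective
semistable model over $k[[t]]$. It is obtained from $\wt G$ by finitely many
blowups of ideals that are monomial in the coordinates $u_{\lambda,j}$. At most
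$$
1+\min\{\rho,\ \nu(r+1)\}
$$
components of its special fiber pass through any point.
\end{thm}

\begin{proof}
By Lemma~\ref{collin}, each factor $\wt M_n(t)$ of $\wt\M$ is semistable. By
\cite{Ha}, Prop.~2.1, the fiber product of two semistable schemes becomes
semistable after successively blowing up the irreducible components of its
special fiber. In the local equations $u_0\cdots u_a=u'_0\cdots u'_b=t$, these
are toric blowups. Apply this result to the first two factors of $\wt\M$, then
to the outcome and the third factor, and so on. We obtain a semistable scheme
$\M'\to\wt\M$.

Since $\Gamma$ is connected, it preserves each component that is blown up. So
$\M'\to\M$ is a sequence of blowups of $\Gamma$-invariant ideals. Pull this
sequence back under the smooth map $\mu$, and descend it along $\Gf\to G$. The
result is a sequence of blowups $G'\to\wt G$, trivial on the generic fiber,
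such that
$$
G'\times_G\Gf=\Gf\times_\M\M'.
$$
The right-hand side is smooth over $\M'$, and hence semistable. It is also a
$\Gamma$-torsor over $G'$. Therefore $G'$ is semistable.

Near a point of $\wt G$ as in Theorem~\ref{toroidal}, the modification is
pulled back from a toric modification of a toric variety of dimension
$1+\sum c_\lambda$. So at most that many components meet over the point.
Finally, $\sum c_\lambda\leq\rho$ by Theorem~\ref{toroidal}, and
$\sum c_\lambda\leq\sum\ve_\lambda\leq\nu(r+1)$ by \eqref{sumdef}.
\end{proof}

By Proposition~\ref{general}, in characteristic zero the theorem applies to
every smoothing of a general chain, for all $r$ and $d$. For $r=1$ it applies
to every smoothing of a general curve of compact type.

\begin{cor}
In the situation of Theorem~\ref{ss}, suppose $\rho\geq0$, and let $\ell$ be a
prime invertible in $k$. Every element $\sigma$ of the inertia group of
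$k((t))$ satisfies
$$
(\sigma-1)^{1+\min\{\rho,\,\nu(r+1)\}}=0
\quad\text{on}\quad H^*(G^r_d(X_{\bar\eta}),\mathbb Q_\ell).
$$
In particular, if $X$ has two components, then $(\sigma-1)^{r+2}=0$.
\end{cor}

\begin{proof}
On a semistable model, inertia acts trivially on the sheaves of nearby cycles
$R^q\Psi\mathbb Q_\ell$. If at most $m+1$ components meet at any point, these
sheaves vanish for $q>m$; see \cite{RZ}. So the spectral sequence of nearby
cycles gives a filtration of the cohomology with at most $m+1$ nonzero graded
pieces, on each of which inertia acts trivially. Now apply Theorem~\ref{ss}.
\end{proof}

\end{document}
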